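\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\de}{\delta}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Two-ends Furstenberg inequality via a maximum principle]{Two-ends Furstenberg inequality for transversal families via a maximum principle}
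\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-ends Furstenberg inequality of O'Regan, Wu and Yi for transversal families of curves, and hence of the inequality of Wang and Wu for lines. The only external input is the Furstenberg set theorem for transversal families. Induction on scales is replaced by a maximum principle for one function of two variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Distinct lines are never tangent, and much of planar incidence geometry survives for curves which share this property in a quantitative form. The following class was introduced by Orponen, Py\"or\"al\"a and Yi \cite{OPY}.

\begin{definition}[Transversal family]
For $f\in C^2([-2,2])$, put $\|f\|:=\max_{[-2,2]}(|f|+|f'|+|f''|)$. Given $\fT\geq1$, a set $\cF\subset C^2([-2,2])$ is \emph{$\fT$-transversal} if
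\begin{equation}\label{eq-trans}
\|f-g\|\leq \fT\big(|f(x)-g(x)|+|f'(x)-g'(x)|\big)
\end{equation}
for all $f,g\in\cF$ and $x\in[-2,2]$.
\end{definition}

Affine functions are the model case. Further examples come from translating a $C^3$ graph with non-vanishing curvature \cite{OPY}, and from the wave packets of planar H\"ormander operators \cite{OWY}.

Our purpose is to reprove the main theorem of O'Regan, Wu and Yi \cite{OWY}. The terminology is collected in Section \ref{sub-def}.

\begin{thm}\label{thm-main}
Let $t\in(0,2)$, $\fT,C\geq1$ and $\epsilon,\epsilon_2\in(0,1)$, and put $t^\ast:=\min\{t,2-t\}$. There is $\de_0=\de_0(t,\fT,C,\epsilon,\epsilon_2)>0$ with the following property.

Let $\de\leq\de_0$, $\epsilon_1\in(\epsilon_2,1)$ and $\lambda\in[0,1]$. Let $(\cF,\cP)_\de$ be a configuration such that
\begin{itemize}
\item $\cF$ is a $\fT$-transversal, $\de$-separated, Katz--Tao $(\de,t,C)$-set;
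\item every shading $\cP(f)$ is $\lambda$-dense and $(\epsilon_1,\epsilon_2,C)$-two-ends.
\end{itemize}
Then
\begin{equation}\label{eq-main}
|\bE_{\cF,\cP}|\geq \de^{\epsilon+t\epsilon_1/2}\,\de^{(t-1)/2}\,\gamma_{\cP,t^\ast}^{-1/2}\,\lambda^{1/2}\sum_{f\in\cF}|\cP(f)|.
\end{equation}
\end{thm}

\begin{remark}
The dependence of $\de_0$ on $C$ and $\epsilon_2$ is not displayed in \cite{OWY}. The latter cannot be avoided. Shade each line $y=mx$, $m\in\de\mathbb{Z}\cap[0,\frac13]$, by the single square $[0,\de)^2$. The hypotheses hold with $t=1$, $C=2$, $\lambda=\de$ and $\epsilon_2=1/\log_2(1/\de)$, whereas \eqref{eq-main} fails for $\epsilon=\epsilon_1=1/4$ and small $\de$.
\end{remark}

For lines, Theorem \ref{thm-main} is due to Wang and Wu, who treated $t=1$ in \cite{WW1} and general $t$ in \cite{WW2}, building on work of Demeter and Wang \cite{DW}. It has applications to restriction theory \cite{WW1}, Nikod\'ym maximal functions \cite{OR} and Fourier decay \cite{OWY}; see \cite{DO} for a recent variant. The known proofs start from the Furstenberg set theorem, due to Orponen--Shmerkin \cite{OS2} and Ren--Wang \cite{RW} for lines and extended to transversal families in \cite{OPY}. That theorem assumes Frostman conditions on both the curves and the shadings. Theorem \ref{thm-main} assumes neither, and the task is to bridge this gap.

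The simplest earlier argument known to us is the one in \cite{OWY}. It combines a two-ends reduction with random sampling, a multi-scale decomposition of the shadings, a transversal analogue of the Katz--Tao estimate \cite[Theorem 1.4]{OS3}, a scale selection lemma, and an induction whose hypothesis is invoked at two different scales. We need none of these. We quote only the Furstenberg set theorem of \cite{OPY}, which is also an input of \cite{OWY}, and prove everything else. Since we argue by compactness, we obtain no explicit value of $\de_0$.

\subsection{Sketch of the proof and structure of the paper}
Suppose that the theorem fails along a sequence $\de\to0$. After one pigeonholing, the sequence is described by two continuous functions $\alpha$ and $\mu$. A shading occupies about $\de^{-\alpha(a)}$ intervals of length $\de^a$. About $\de^{-\mu(a,b)}$ curves run along an occupied curved $\de^a\times\de^{a+b}$ rectangle and are shaded there. The Katz--Tao hypothesis says that $\mu(0,b)\leq t(1-b)$, and we want to bound $\mu(1,0)$, the exponent of the multiplicity of a $\de$-square.

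There are two ingredients.
\begin{enumerate}
\item Inside any one rectangle, the Furstenberg set theorem gives an inequality between four values of $\mu$, provided that the relevant increments of $\alpha$ and $\mu$ dominate linear functions (Lemma \ref{lem-local}).
\item We add an explicit function to $\mu$ and take a point where the sum is largest. Two extremal slopes associated with this point supply the hypotheses of Lemma \ref{lem-local}. One application of the lemma then shows that the maximum is attained in the region where $\alpha=0$, and there the Katz--Tao hypothesis gives the required bound.
\end{enumerate}
The two-ends condition serves only to show that this region is contained in $\{a\leq\epsilon_1\}$.

Several ideas are borrowed. Uniformising incidences over rectangles of all eccentricities, passing to limiting branching functions, and selecting an extremal rectangle all appear in the work of Cohen, Pohoata and Zakharov \cite{CPZ} on lower bounds for incidences. The splitting of multiplicities in Lemma \ref{lem-local} is a form of the induction-on-scales inequality of Orponen and Shmerkin \cite{OS1}; related splittings occur in \cite{WW2,OWY}. Finding Frostman conditions through superlinear pieces of a branching function goes back to Shmerkin \cite{Sh}, and is applied to Katz--Tao sets in \cite{OS3}. The penalised maximum imitates the comparison principle for Hamilton--Jacobi equations \cite{CL}, although no result from that theory is used. What we add is the observation that the whole of Theorem \ref{thm-main} is such a comparison principle.

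Section \ref{sec2} constructs $\alpha$ and $\mu$, and Section \ref{sec3} proves the theorem.

\section{Preliminaries}\label{sec2}

\subsection{Notation and definitions}\label{sub-def}
Constants in $\lesssim$ and $O(\cdot)$ may depend on $\fT$ and $C$. We write $|P|$ for cardinality, $|P|_r$ for the least number of closed $r$-balls covering $P$, and $\lfloor x\rfloor_r:=r\lfloor x/r\rfloor$. Distances between functions are measured in the norm $\|\cdot\|$, whose closed unit ball is $B_{C^2}(1)$. In covering numbers, a family of squares is identified with its union.

\begin{definition}
A bounded set $P$ in a metric space is a \emph{$(\de,s,C)$-set} if $|P\cap B|_\de\leq Cr^s|P|_\de$ for every ball $B$ of radius $r\in[\de,1]$. It is a \emph{Katz--Tao $(\de,s,C)$-set} if instead $|P\cap B|_\de\leq C(r/\de)^s$ for all such balls.
\end{definition}

\begin{definition}
Let $\de\in2^{-\N}$. A \emph{configuration} $(\cF,\cP)_\de$ consists of a finite transversal family $\cF\subset B_{C^2}(1)$ and a \emph{shading} $\cP(f)$ for each $f\in\cF$. This is a set of dyadic $\de$-squares which lie in $[-1,1]^2$ and meet the graph of $f$. We put $\bE_{\cF,\cP}:=\bigcup_{f\in\cF}\cP(f)$ and
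\[
\gamma_{\cP,t^\ast}:=\sup\big\{(\de/r)^{t^\ast}|\cP(f)\cap B(x,r)|_\de:\ f\in\cF,\ x\in\cup\cP(f),\ r\in[\de,1]\big\}.
\]
The shading $\cP(f)$ is \emph{$\lambda$-dense} if $|\cP(f)|\geq\lambda\de^{-1}$. It is \emph{$(\epsilon_1,\epsilon_2,C)$-two-ends} if $|\cP(f)\cap B|_\de\leq C\de^{\epsilon_2}|\cP(f)|$ for every ball $B$ of radius $\de^{\epsilon_1}$.
\end{definition}

The proof of Theorem \ref{thm-main} is the same for shadings by boundedly overlapping $\de$-balls.

\subsection{Transversal families}
By \eqref{eq-trans}, the map $f\mapsto(f(0),f'(0))$ is bi-Lipschitz on a transversal family. Hence a $\de$-separated $\fT$-transversal family has $O(1)$ members in any $\de$-ball, and $O(\de^{-2})$ members in $B_{C^2}(1)$. The next lemma combines the two rescalings used in \cite{OPY}.

\begin{lemma}\label{lem-rescale}
Let $\cF$ be $\fT$-transversal, and let $f_0\in\cF$, $|x_0|\leq1$, $0<r\leq\frac12$ and $\rho>0$. For $f\in\cF$, define
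\[
\bar f(u):=\frac{(f-f_0)(x_0+ru)}{24\fT r\rho},\qquad u\in[-2,2].
\]
Then $\{\bar f:f\in\cF\}$ is $6\fT$-transversal. If $|(f-f_0)(x_0)|\leq r\rho$ and $|(f-f_0)'(x_0)|\leq\rho$, then $\|\bar f\|\leq\frac12$.
\end{lemma}

\begin{proof}
Let $f,g\in\cF$ and $w:=\bar f-\bar g$. Fix $u\in[-2,2]$ and put $D:=|w(u)|+|w'(u)|$. Since $r\leq1$, \eqref{eq-trans} at the point $x_0+ru$ gives, for all $v\in[-2,2]$,
\[
|w'(v)|+|w''(v)|\leq\frac{\|f-g\|}{24\fT\rho}\leq\fT D.
\]
Therefore $|w(v)|\leq D+4\fT D$, and $\|w\|\leq6\fT D$. For the last claim take $g=f_0$ and $u=0$, so that $D\leq1/(12\fT)$.
\end{proof}

\subsection{Uniform sets and branching functions}\label{sub-unif}
A \emph{fibre} of a map always means a non-empty level set. All of our pigeonholing is contained in the following standard lemma.

\begin{lemma}\label{lem-uniform}
Let $Z_1,\dots,Z_N$ be maps defined on a non-empty finite set $\Omega_0$, and let $K:=(1+\log_2|\Omega_0|)^N$. There is $\Omega\subset\Omega_0$ with $|\Omega|\geq|\Omega_0|/(2K)$ such that, for each $i$, the cardinalities of any two fibres of $Z_i|_\Omega$ differ by a factor of at most $4NK$.
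\end{lemma}

\begin{proof}
By pigeonholing, there are $m_1,\dots,m_N$ and $\Omega_1\subset\Omega_0$ with $|\Omega_1|\geq|\Omega_0|/K$ such that every fibre of $Z_i$ meeting $\Omega_1$ has cardinality in $[m_i,2m_i)$. In particular, at most $|\Omega_0|/m_i$ fibres of $Z_i$ meet $\Omega_1$.

Start from $\Omega_1$. Whenever a fibre of some $Z_i$ in the current set has fewer than $m_i/(2NK)$ elements, delete it. No fibre is deleted twice, so at most $N|\Omega_0|/(2NK)\leq|\Omega_1|/2$ elements are lost. Let $\Omega$ be what remains.
\end{proof}

Now fix $\fT$ and a sequence of configurations $(\cF_n,\cP_n)_{\de_n}$ with $\de_n\to0$. We assume that $\cF_n$ is non-empty, $\de_n$-separated and $\fT$-transversal, and that the shadings are non-empty. The index $n$ is usually suppressed.

\begin{notation}
All limits are taken along a fixed non-principal ultrafilter on $\N$, so every bounded sequence has a limit. ``Almost all $n$'' refers to this ultrafilter. We write $U\les V$ if, for every $\eta>0$, we have $U\leq\de^{-\eta}V$ for almost all $n$. We write $U\approx V$ if $U\les V\les U$. Exponents such as $a,b,j,k$ do not depend on $n$. The estimates are always uniform over the incidences, fibres and balls involved.
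\end{notation}

Let $\Omega_0:=\{(f,p):f\in\cF,\ p\in\cP(f)\}$ be the set of \emph{incidences}; note that $|\Omega_0|\lesssim\de^{-3}$. For each $\omega=(f,p)\in\Omega_0$, choose $x=x(\omega)\in[-1,1]$ with $(x,f(x))\in p$. For $a\in[0,1]$, let $r_a$ be the largest power of $2$ not exceeding $\frac12\de^{\lfloor na\rfloor/n}$. Then $r_a\leq\frac12$ and $r_a\approx\de^a$. For $a,b\in[0,1]$, define the following maps on $\Omega_0$:
\[
F(\omega):=f,\qquad X_a(\omega):=\lfloor x\rfloor_{r_a},\qquad
T_{a,b}(\omega):=\big(X_a,\ \lfloor f(X_a)\rfloor_{r_ar_b},\ \lfloor f'(X_a)\rfloor_{r_b}\big).
\]
Thus $T_{a,b}$ records the curved $\de^a\times\de^{a+b}$ rectangle along which $f$ runs near $x$. Dyadic grids are nested, so $X_a$ is a function of $X_{a'}$ for $a\leq a'$, and $T_{a,b}$ is a function of $T_{a,b'}$ for $b\leq b'$.

An \emph{observable} is a finite tuple of these maps. At stage $n$ there are at most $N=2^{(n+2)^2}$ observables, up to order and repetition. After passing to a subsequence of the configurations and relabelling, we may assume that $\de_n$ is so small that $4NK\leq\de_n^{-1/n}$ in Lemma \ref{lem-uniform}. We obtain $\Omega\subset\Omega_0$ with
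\begin{equation}\label{eq-refine}
|\Omega|\approx|\Omega_0|,
\end{equation}
on which every fibre of every observable $Z$ has cardinality $\approx|\Omega|/|Z(\Omega)|$. From now on, all observables are restricted to $\Omega$. Put
\[
h(Z):=\lim\frac{\log|Z(\Omega)|}{\log(1/\de)},\qquad h(Y\mid Z):=h(Y,Z)-h(Z)\geq0.
\]
Comparing the sizes of the fibres of $Z$ and of $(Y,Z)$, we see that
\begin{equation}\label{eq-count}
Y\text{ takes }\approx\de^{-h(Y\mid Z)}\text{ values on each fibre of }Z.
\end{equation}
It follows that $h(Y\mid Z,W)\leq h(Y\mid Z)$, and hence
\begin{equation}\label{eq-triangle}
h(Y\mid W)\leq h(Z\mid W)+h(Y\mid Z,W)\leq h(Z\mid W)+h(Y\mid Z).
\end{equation}
We say that $Z$ \emph{determines} $Y$ if $h(Y\mid Z)=0$. In that case $h(Y,Z)=h(Z)$, and \eqref{eq-triangle} gives $h(W\mid Z)\leq h(W\mid Y)$ for every $W$.

\begin{lemma}\label{lem-rect}
Fix $\omega\in\Omega$, with function $f$ and abscissa $x$. Let $\tilde\omega\in\Omega$ have function $\tilde f$ and abscissa $\tilde x$.
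\begin{itemize}
\item[(i)] If $T_{a,b}(\tilde\omega)=T_{a,b}(\omega)$, then
\begin{equation}\label{eq-close}
|x-\tilde x|\les\de^a,\qquad|f(x)-\tilde f(x)|\les\de^{a+b},\qquad\|f-\tilde f\|\les\de^b.
\end{equation}
\item[(ii)] Let $\theta\geq0$. If $\tilde\omega$ ranges over a set on which \eqref{eq-close} holds with the right sides multiplied by $\de^{-\theta}$, then $T_{a,b}(\tilde\omega)$ takes $\les\de^{-4\theta}$ values.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At the point $y=X_a(\omega)=X_a(\tilde\omega)$ we have $|f-\tilde f|\leq r_ar_b$ and $|f'-\tilde f'|\leq r_b$. So $\|f-\tilde f\|\leq2\fT r_b$ by \eqref{eq-trans}. Both $x$ and $\tilde x$ are within $r_a$ of $y$, and the mean value theorem gives the middle bound.

(ii) There are $\les\de^{-\theta}$ choices for $y=X_a(\tilde\omega)$, each satisfying $|y-x|\les\de^{a-\theta}$. At such a point, $|f-\tilde f|\les\de^{a+b-2\theta}$ and $|f'-\tilde f'|\les\de^{b-\theta}$. This leaves $\les\de^{-2\theta}$ and $\les\de^{-\theta}$ choices for the other two entries of $T_{a,b}(\tilde\omega)$.
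\end{proof}

Comparing the three exponents in \eqref{eq-close} now gives the following, whenever all indices lie in $[0,1]$ and $k\geq0$.
\begin{itemize}
\item[(D1)] $T_{a',b'}$ determines $T_{a,b}$ if $a\leq a'$ and $b\leq b'$.
\item[(D2)] $(T_{z,b+k},X_{z+k})$ determines $T_{z+k,b}$.
\item[(D3)] $(T_{z,b+k},T_{a,b})$ determines $T_{a-k,b+k}$.
\item[(D4)] $h(T_{a',b'}\mid T_{a,b})\leq4(|a-a'|+|b-b'|)$.
\end{itemize}
In (D2), the first bound in \eqref{eq-close} comes from $X_{z+k}$ and the other two from $T_{z,b+k}$. In (D3), the first two come from $T_{a,b}$ and the third from $T_{z,b+k}$.

\begin{definition}[Branching functions]
For $a,b\in[0,1]$, let
\[
\alpha(a):=h(X_a\mid F),\qquad\mu(a,b):=h(F\mid T_{a,b}).
\]
\end{definition}

We have $\alpha(0)=0$ and
\begin{equation}\label{eq-alpha}
\alpha(a')-\alpha(a)=h(X_{a'}\mid F,X_a)\in[0,a'-a],\qquad a\leq a'.
\end{equation}
The function $\mu$ is non-increasing in each variable by (D1), and Lipschitz by (D4) and \eqref{eq-triangle}. The observables $(F,T_{a,b})$ and $(F,X_a)$ have the same fibres, so $\mu(a,b)=h(F,X_a)-h(T_{a,b})$. Therefore
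\begin{equation}\label{eq-mu}
\mu(a,b)-\mu(a,b')=h(T_{a,b'}\mid T_{a,b}),\qquad b\leq b'.
\end{equation}

\subsection{A result from incidence geometry}
Write
\[
\phi(s,\tau):=\min\big\{\tau,\tfrac{s+\tau}{2},1\big\}.
\]
Note that $\tau-\phi(s,\tau)$ is non-decreasing in $\tau$, and that $\phi(s,t)=(s+t)/2$ for $s\leq t^\ast$. The Furstenberg set theorem for transversal families reads as follows.

\begin{thm}[{\cite[Theorem 1.11]{OPY}}]\label{thm-furst}
Given $s\in(0,1]$, $\tau\in[0,2]$, $\fT\geq1$ and $\nu>0$, there are $\eta,\Delta_0>0$ with the following property. Let $(\cG,\cQ)_\Delta$ be a configuration with $\Delta\leq\Delta_0$. Suppose that $\cG$ is a non-empty $\fT$-transversal $(\Delta,\tau,\Delta^{-\eta})$-set, and that every $\cQ(g)$ is a non-empty $(\Delta,s,\Delta^{-\eta})$-set. Then
\[
|\bE_{\cG,\cQ}|\geq\Delta^{\nu-\phi(s,\tau)}\min_{g\in\cG}|\cQ(g)|.
\]
\end{thm}

\section{Two-ends Furstenberg inequality}\label{sec3}

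We keep the setting of Section \ref{sub-unif}. Theorem \ref{thm-main} reduces to the following statement about the branching functions.

\begin{thm}\label{thm-branching}
Let $t\in(0,2)$, and suppose that $\mu(0,b)\leq t(1-b)$ for all $b\in[0,1]$. Put
\[
a_0:=\max\{a\in[0,1]:\alpha(a)=0\},\qquad A(a):=\min_{0\leq y\leq a}\big(\alpha(y)+t^\ast(a-y)\big).
\]
Then
\[
\mu(1,0)\leq\tfrac12\big(t+ta_0-A(1)\big).
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm-main}}
\begin{proof}[Proof of Theorem \ref{thm-main}, assuming Theorem \ref{thm-branching}]
If the theorem is false, there is a sequence of counterexamples with $\de\to0$ and with $t,\fT,C,\epsilon,\epsilon_2$ fixed. The numbers $\epsilon_1$, $\lambda$ and $\gamma:=\gamma_{\cP,t^\ast}$ may vary with $n$. In a counterexample, $\cF\neq\emptyset$ and $\lambda>0$, so the construction of Section \ref{sub-unif} applies. We translate the hypotheses one at a time.

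By Lemma \ref{lem-rect}(i), the functions occurring in a fibre of $T_{0,b}$ lie in a ball of radius $\les\de^b$. Since $\cF$ is $\de$-separated and Katz--Tao, there are $\les\de^{-t(1-b)}$ of them. Thus $\mu(0,b)\leq t(1-b)$, and Theorem \ref{thm-branching} applies.

By \eqref{eq-refine}, we can choose $f\in\cF$ for which $\cP':=\{p:(f,p)\in\Omega\}$ satisfies $|\cP'|\approx|\cP(f)|$. Since $f$ is $1$-Lipschitz, the squares of $\cP'$ with a given value of $X_a$ lie in a ball of radius $\les\de^a$. In particular,
\[
\de^{-\alpha(1)}\approx|\cP'|\ges\lambda\de^{-1}.
\]

As $\alpha(a_0)=0$, the set $\cP'$ is covered by $\les1$ balls of radius $\de^{a_0}$. If $a_0>\lim\epsilon_1$, the two-ends condition would give $|\cP(f)|\approx|\cP'|\les\de^{\epsilon_2}|\cP(f)|$, which is impossible. Hence $\de^{a_0}\ges\de^{\epsilon_1}$.

Choose $y$ with $A(1)=\alpha(y)+t^\ast(1-y)$. By \eqref{eq-count} and \eqref{eq-alpha}, each value of $X_y$ on $\cP'$ is shared by $\approx\de^{\alpha(y)-\alpha(1)}$ squares. By the definition of $\gamma$, this number is $\les\gamma\de^{-t^\ast(1-y)}$. Therefore
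\[
\de^{-A(1)}\ges\gamma^{-1}\de^{-\alpha(1)}\ges\gamma^{-1}\lambda\de^{-1}.
\]

Finally, two incidences with the same square satisfy \eqref{eq-close} with $(a,b)=(1,0)$. So $|T_{1,0}(\Omega)|\les|\bE_{\cF,\cP}|$ by Lemma \ref{lem-rect}(ii). Each fibre of $T_{1,0}$ contains $\les1$ incidences of any one function, and hence $\les\de^{-\mu(1,0)}$ incidences altogether. Using \eqref{eq-refine} and Theorem \ref{thm-branching}, we get
\begin{align*}
|\bE_{\cF,\cP}|\ges\de^{\mu(1,0)}|\Omega_0|
&\geq\de^{t/2}\,\de^{ta_0/2}\,\de^{-A(1)/2}\,|\Omega_0|\\
&\ges\de^{t\epsilon_1/2}\,\de^{(t-1)/2}\,\gamma^{-1/2}\lambda^{1/2}\sum_{g\in\cF}|\cP(g)|.
\end{align*}
Thus \eqref{eq-main} holds for almost all $n$, a contradiction.
\end{proof}

\subsection{A local Furstenberg lemma}
The next lemma is the only place where Theorem \ref{thm-furst} is used.

\begin{lemma}\label{lem-local}
Let $s\in(0,1]$ and $\tau\in[0,2]$. Let $z,b\geq0$ and $k>0$ satisfy $z+k\leq a\leq1-b$. Suppose that
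\begin{equation}\label{eq-hyp}
\alpha(z+j)-\alpha(z)\geq sj\quad\text{and}\quad\mu(z,b)-\mu(z,b+j)\geq\tau j,\qquad0\leq j\leq k.
\end{equation}
Then
\begin{equation}\label{eq-local}
\mu(a,b)-\mu(a-k,b+k)\leq\mu(z,b)-\mu(z,b+k)-\phi(s,\tau)k.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
R:=T_{z,b},\qquad L:=T_{z,b+k},\qquad P:=T_{z+k,b},\qquad\Delta:=r_k\approx\de^k.
\]
When a rectangle $R$ is rescaled to unit size, the values of $L$ become curves and the values of $P$ become points, both at resolution $\Delta$.

\medskip\noindent\textbf{Step 1: the rescaled configuration.}
Fix a fibre $\Omega'$ of $R$. Let $x_0$ be the value of $X_z$ on $\Omega'$, and let $f_0$ be a function occurring in $\Omega'$. Apply Lemma \ref{lem-rescale} with $r=r_z$ and $\rho=r_b$. The functions $f$ occurring in $\Omega'$ become functions $\bar f$ with $\|\bar f\|\leq\frac12$, which form a $6\fT$-transversal family. By the definition of $T_{z,b+j}$, for $0\leq j\leq k$,
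\begin{equation}\label{eq-grid}
\begin{gathered}
\text{on $\Omega'$, the value of $T_{z,b+j}$ records which cell contains $(\bar f(0),\bar f'(0))$}\\
\text{in a fixed square grid of side $r_{b+j}/(24\fT\rho)\approx\de^j$.}
\end{gathered}
\end{equation}

For each $\ell\in L(\Omega')$, choose a function $f$ occurring in the fibre $\{L=\ell\}\subset\Omega'$, and put $g_\ell:=\bar f$. These functions are distinct by \eqref{eq-grid}. Let $\cG:=\{g_\ell:\ell\in L(\Omega')\}$. For $\omega\in\Omega'$ with $L(\omega)=\ell$, put $u:=(x(\omega)-x_0)/r\in[0,1)$, and let $q(\omega)$ be the dyadic $\Delta$-square containing $(u,g_\ell(u))$. The shadings
\[
\cQ(g_\ell):=\{q(\omega):L(\omega)=\ell\}
\]
make $(\cG,\cQ)_\Delta$ a configuration. Since $g_\ell$ is $1$-Lipschitz and $r\Delta\approx r_{z+k}$, \eqref{eq-count} gives
\begin{equation}\label{eq-size}
|\cQ(g_\ell)|\approx\de^{-h(X_{z+k}\mid L)}.
\end{equation}

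Suppose that $\omega\in\Omega'$ has function $f$ and $L(\omega)=\ell$. Lemma \ref{lem-rect}(i), applied to $L$, gives $|\bar f(u)-g_\ell(u)|\les\Delta$. So $q(\omega)$ is within distance $\les\Delta$ of $(u,\bar f(u))$. The same lemma, applied to $P$, shows that the points $(u,\bar f(u))$ arising from one value of $P$ are within distance $\les\Delta$ of each other. Each value of $P$ therefore accounts for $\les1$ squares, and
\begin{equation}\label{eq-union}
|\bE_{\cG,\cQ}|\les\de^{-h(P\mid R)}.
\end{equation}

\medskip\noindent\textbf{Step 2: applying Theorem \ref{thm-furst}.}
Fix $j\in[0,k]$. By \eqref{eq-grid}, the members of $\cG$ in a ball of radius $\les\de^j$ involve $\les1$ values of $T_{z,b+j}$. By \eqref{eq-count}, \eqref{eq-mu} and \eqref{eq-hyp}, their number is
\[
\les\de^{-h(L\mid T_{z,b+j})}=\de^{h(T_{z,b+j}\mid R)}\,\de^{-h(L\mid R)}\les\de^{\tau j}|\cG|.
\]
For $j=k$ the leftmost expression equals $1$, so $|\cG|_\Delta\approx|\cG|$.

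Similarly, the squares of $\cQ(g_\ell)$ meeting a ball of radius $\les\de^j$ involve $\les1$ values of $X_{z+j}$. By \eqref{eq-count} and \eqref{eq-size}, their number is
\[
\les\de^{-h(X_{z+k}\mid L,X_{z+j})}\approx\de^{h(X_{z+j}\mid L)}|\cQ(g_\ell)|\leq\de^{sj}|\cQ(g_\ell)|.
\]
In the last step we used that $(F,X_z)$ determines $L$, so that
\[
h(X_{z+j}\mid L)\geq h(X_{z+j}\mid F,X_z)=\alpha(z+j)-\alpha(z)\geq sj.
\]

Let $\nu>0$, and take $\eta$ from Theorem \ref{thm-furst} with parameters $s,\tau,6\fT,\nu$. We use the two counting bounds for the finitely many multiples $j$ of $\eta k/4$ in $[0,k]$. Every radius $\varrho\in[\Delta,1]$ satisfies $\varrho\les\de^j\les\Delta^{-\eta/4}\varrho$ for one of these $j$. Since $s,\tau\leq2$, it follows that, for almost all $n$, the family $\cG$ is a $(\Delta,\tau,\Delta^{-\eta})$-set and each $\cQ(g_\ell)$ is a $(\Delta,s,\Delta^{-\eta})$-set. Apply Theorem \ref{thm-furst}, insert \eqref{eq-size} and \eqref{eq-union}, and let $\nu\to0$. This gives
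\begin{equation}\label{eq-furst}
h(P\mid R)\geq h(X_{z+k}\mid L)+\phi(s,\tau)k.
\end{equation}

\medskip\noindent\textbf{Step 3: double counting.}
Both $L$ and $P$ determine $R$, so
\[
h(L\mid P)=h(L\mid R)+h(P\mid L)-h(P\mid R).
\]
By (D2) and \eqref{eq-triangle}, $h(P\mid L)\leq h(X_{z+k}\mid L)$. Hence \eqref{eq-furst} and \eqref{eq-mu} yield
\[
h(L\mid P)\leq\mu(z,b)-\mu(z,b+k)-\phi(s,\tau)k.
\]
Finally, $T_{a,b}$ determines $P$ by (D1), and $(L,T_{a,b})$ determines $T_{a-k,b+k}$ by (D3). So \eqref{eq-triangle} gives
\[
\mu(a,b)\leq h(L\mid T_{a,b})+h(F\mid L,T_{a,b})\leq h(L\mid P)+\mu(a-k,b+k).
\]
The last two displays prove \eqref{eq-local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-branching}}
\begin{proof}
The function $A$ is continuous, and $0\leq A\leq\alpha$. Thus
\[
c(a):=\tfrac12\big(A(a)+t\max\{a-a_0,0\}\big)
\]
is continuous and vanishes on $[0,a_0]$. Fix $\kappa>0$, and consider
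\[
W(a,b):=\mu(a,b)+tb+c(a)-\kappa a
\]
on the triangle $\{a,b\geq0,\ a+b\leq1\}$. From now on, $(a,b)$ is a point where $W$ attains its maximum.

We claim that $a\leq a_0$. Granting this, we have
\[
\mu(1,0)+c(1)-\kappa=W(1,0)\leq W(a,b)\leq\mu(0,b)+tb\leq t.
\]
The theorem follows on letting $\kappa\to0$, since $c(1)=\frac12(A(1)+t-ta_0)$. To prove the claim, suppose that $a>a_0$.

\medskip\noindent\textbf{Step 1: a slope for the shadings.}
Since $\alpha(a)>0=\alpha(0)$, the number
\[
\sigma:=\min\Big\{t^\ast,\ \sup_{0\leq y<a}\frac{\alpha(a)-\alpha(y)}{a-y}\Big\}
\]
is positive. We have
\begin{equation}\label{eq-A}
A(a)-A(a-k)\leq\sigma k,\qquad0\leq k\leq a.
\end{equation}
If $\sigma=t^\ast$, this is immediate from the definition of $A$. If $\sigma<t^\ast$, then every $y\in[0,a-k]$ satisfies
\[
\alpha(y)+t^\ast(a-k-y)\geq\alpha(a)-\sigma(a-y)+\sigma(a-k-y)\geq A(a)-\sigma k,
\]
and \eqref{eq-A} follows by minimising over $y$.

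Choose $s>0$ with $\sigma-\kappa<s<\sigma$, and let $z$ minimise $\alpha(y)-sy$ over $y\in[0,a]$. Since $s<\sigma$, some $y<a$ satisfies $\alpha(y)-sy<\alpha(a)-sa$. Hence $z<a$, and
\begin{equation}\label{eq-s}
\alpha(z+j)-\alpha(z)\geq sj,\qquad0\leq j\leq a-z.
\end{equation}

\medskip\noindent\textbf{Step 2: consequences of maximality.}
Let $0<k\leq a$. As $s<t^\ast$, we have $\phi(s,t)=(s+t)/2$. So \eqref{eq-A} gives
\[
c(a)-c(a-k)\leq\tfrac12(\sigma+t)k\leq\big(\phi(s,t)+\tfrac\kappa2\big)k.
\]
The points $(a-k,b)$ and $(a-k,b+k)$ lie in the triangle, and $W$ is no larger there than at $(a,b)$. Therefore
\begin{align}
\mu(a,b)-\mu(a-k,b)&\geq\big(\tfrac\kappa2-\phi(s,t)\big)k,\label{eq-max1}\\
\mu(a,b)-\mu(a-k,b+k)&\geq\big(t-\phi(s,t)+\tfrac\kappa2\big)k.\label{eq-max2}
\end{align}

\medskip\noindent\textbf{Step 3: a slope for the curves.}
Put
\[
\tau:=\inf_{0<j\leq a-z}\frac{\mu(z,b)-\mu(z,b+j)}{j}\geq0.
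\]
Together with \eqref{eq-s}, this supplies the hypothesis \eqref{eq-hyp} for every $k\in(0,a-z]$, with slopes $s$ and $\min\{\tau,t\}$.

\smallskip\noindent\emph{Case I: $\tau\geq t$.} Apply Lemma \ref{lem-local} with slopes $s,t$ and $k=a-z$. The terms $\mu(a-k,b+k)$ and $\mu(z,b+k)$ cancel, leaving
\[
\mu(a,b)-\mu(a-k,b)\leq-\phi(s,t)k.
\]
This contradicts \eqref{eq-max1}.

\smallskip\noindent\emph{Case II: $\tau<t$.} Choose $k\in(0,a-z]$ with $\mu(z,b)-\mu(z,b+k)<(\tau+\frac\kappa2)k$. Apply Lemma \ref{lem-local} with slopes $s,\tau$, and recall that $\tau-\phi(s,\tau)$ is non-decreasing in $\tau$. We obtain
\[
\mu(a,b)-\mu(a-k,b+k)<\big(\tau-\phi(s,\tau)+\tfrac\kappa2\big)k\leq\big(t-\phi(s,t)+\tfrac\kappa2\big)k.
\]
This contradicts \eqref{eq-max2}.

\smallskip
Hence $a\leq a_0$. This proves Theorem \ref{thm-branching}, and with it Theorem \ref{thm-main}.
\end{proof}

\end{document}
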